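\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{koro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Translation invariant valuations which do not extend\\ to the convex ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It has been an open problem whether every valuation on convex bodies in $\R^d$ satisfies the inclusion-exclusion principle, or equivalently, extends additively to finite unions of convex bodies. We show that the answer is negative for all $d\ge 4$, even for translation invariant valuations which take only the values $0$ and $1$ and vanish on polytopes. We also show that, for $m\ge3$ and $d\ge m+1$, the inclusion-exclusion formula for $m$ bodies does not follow from the formulas for fewer bodies. For $d\le 2$, we prove that the answer is positive.

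\medskip
\noindent\textit{Key words:} Valuation, inclusion-exclusion principle, convex ring, additive extension, convex cover
\end{abstract}

\section{Valuations and the convex ring}

Let $\K$ denote the class of non-empty compact convex subsets of $\R^d$, the convex bodies. We write $\cP$ for the subclass of polytopes and $\cR$ for the {\it convex ring}, which consists of the finite unions of convex bodies. The unit ball is $B^d$, and $h(K,\cdot)$ is the support function of $K$; our general reference is \cite{S}. A map $\varphi$ from $\cP$, $\K$ or $\cR$ to an abelian group is a {\it valuation} if
$$
\varphi(K\cup M)+\varphi(K\cap M)=\varphi(K)+\varphi(M)
$$
for all $K,M$ which belong to its domain together with $K\cup M$. We always put $\varphi(\emptyset)=0$.

The inclusions $\cP\subset\K\subset\cR$ give rise to two extension problems. The passage from $\cP$ to $\K$ was studied by Hinderer, Hug and Weil \cite{HHW}. They found translation invariant valuations on $\cP$ with continuous flag kernels but no continuous extension to $\K$, and they gave a sufficient condition for such an extension to exist (see also Alesker \cite{A} and Wannerer \cite{W}). Here we turn to the passage from $\K$ to $\cR$. This step is needed whenever a valuation is computed from a general dissection of a body or is applied to a union of particles, as in stochastic geometry \cite{SW}.

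We write $[m]:=\{1,\ldots,m\}$ and $K_\sigma:=\bigcap_{i\in\sigma}K_i$. A valuation $\varphi$ on $\K$ is called {\it $m$-additive} if the inclusion-exclusion formula
\begin{equation}\label{IE}
\varphi(K_1\cup\ldots\cup K_m)=\sum_{\emptyset\ne\sigma\subset[m]}(-1)^{|\sigma|-1}\varphi(K_\sigma)
\end{equation}
holds for all $K_1,\ldots,K_m\in\K$ with convex union. Every valuation is $2$-additive, and $m$-additivity implies $(m-1)$-additivity, as one sees by repeating a body. A valuation on $\K$ extends to a valuation on $\cR$ if and only if it is $m$-additive for all $m$ (see \cite{G} or \cite[Section 6.2]{S}).

There are two classical positive results. Volland \cite{V} and Perles and Sallee \cite{PS} proved that every valuation satisfies \eqref{IE} if the bodies $K_i$ are polytopes. Groemer \cite{G} proved \eqref{IE} for arbitrary convex bodies if $\varphi$ is continuous, and continuity along decreasing sequences is enough for this (see the survey \cite{S2}). Since then it has remained open whether any hypothesis on $\varphi$ is needed. The closest negative result known to us is that additivity under hyperplane cuts does not imply the valuation property on $\K$ \cite[p.~173]{McMS}.

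We show that a hypothesis is needed. {\it For every $d\ge4$, there is a translation invariant valuation $\varphi:\K\to\{0,1\}$ which vanishes on polytopes and violates \eqref{IE} for three bodies} (Theorem \ref{main}). Real-valued examples exist in each degree of homogeneity. It follows that every translation invariant real valuation on $\cP$ has a translation invariant extension to $\K$ which cannot be extended further to $\cR$ (Corollary \ref{coro}). Nor would it help to include a fixed number of the formulas \eqref{IE} in the definition of a valuation: {\it for $m\ge3$ and $d\ge m+1$, there is a monotone valuation which is $(m-1)$-additive but not $m$-additive} (Theorem \ref{hier}). In contrast, {\it for $d\le2$ every valuation on $\K$ extends to $\cR$} (Theorem \ref{plane}). We have not been able to decide the case $d=3$.

The geometric part of the work is done in Section 2. There we construct polytopes of fixed dimension, covered by a fixed number of convex sets, which need arbitrarily many rounds of splitting into convex pieces before each piece lies in one of the covering sets. In Section 3, we place a sequence of these polytopes in one convex body and derive the counterexamples. Section 4 treats the plane.

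The problem was recently restated as open by Ib\'a\~nez-Marcos, Tradacete and Villanueva \cite[Sections 1 and 2.1]{ITV}. They study translation invariant valuations which are bounded instead of continuous, and they have to work without \eqref{IE}. Theorem \ref{main} shows that \eqref{IE} is in fact false for this class.

\section{Convex covers which are hard to split}

Let $m\ge3$, and let $D_1,\ldots,D_m\subset\R^d$ be convex sets. A convex set $X$, possibly empty, is {\it $0$-splittable} (with respect to $D_1,\ldots,D_m$) if $X\subset D_i$ for some $i$. It is {\it $(r+1)$-splittable} if it is the union of $m-1$ convex sets which are $r$-splittable. The pieces may overlap and may have any shape. By induction, convex subsets of $r$-splittable sets are $r$-splittable. Clearly, $r$-splittable sets are $(r+1)$-splittable.

The aim of this section is the following result, in which it is essential that $d$ and $m$ do not depend on $r$.

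\begin{theorem}\label{cover}
Let $m\ge3$, $d\ge m+1$ and $r\in\N$. There are a polytope $P$, non-empty closed convex sets $D_1,\ldots,D_m$ and a convex cone $C$ with interior points, all in $\R^d$, such that
$$
P\subset D_1\cup\ldots\cup D_m,\qquad D_i+C\subset D_i\quad\text{for } i\in[m],
$$
and $P$ is not $r$-splittable with respect to $D_1,\ldots,D_m$.
\end{theorem}

We first explain the idea for $m=3$. The points which lie outside two of the sets $D_i$ are of three kinds. If a set containing many points of all three kinds is split in two, then one piece receives many points of two kinds. We arrange the cover so that convexity then forces this piece to contain many points of the third kind as well, and the argument can be repeated. Copies of smaller examples are attached recursively, as in Zykov's construction of triangle-free graphs of large chromatic number \cite{Z}. The difficulty is to do this without raising the dimension. We achieve it by contracting the coordinates at very different rates, and we keep the copies apart by placing them along parabolas. (Lifting to a paraboloid also underlies the example in \cite[Section 2]{HHW}.)

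Until the end of the proof, we work in $\R^{m+1}$, with coordinates $x_0,\ldots,x_m$ and standard basis $e_0,\ldots,e_m$. A {\it chart} is an affine map $f=(f_0,\ldots,f_m)$ of $\R^{m+1}$ of the form
\begin{align*}
f_0(x)&=\alpha_0x_0+\text{a constant},\\
f_l(x)&=\alpha_lx_l+\text{an affine function of }x_0,\qquad l\in[m-1],\\
f_m(x)&=\alpha_mx_m+\text{an affine function of }x_0,\ldots,x_{m-1},
\end{align*}
where all $\alpha_i=\alpha_i(f)$ are positive. The charts form a group under composition. We put $p_f:=f^{-1}(0)$. A {\it configuration} is a pair $\cA=(A,\Phi)$, consisting of a non-empty finite set $A\subset\R^{m+1}$ and a non-empty finite set $\Phi$ of charts, with the following properties.
\begin{itemize}
\item[(C1)] For each $x\in\conv A$, there is an $i\in[m]$ such that $f_i(x)<0$ for all $f\in\Phi$.
\item[(C2)] For $f\in\Phi$ and $l\in[m-1]$, the function $f_l+f_m$ is negative on $A$.
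\item[(C3)] If $f,f'\in\Phi$ are distinct, then $f_l(p_{f'})<0$ for $l\in[m-1]$, and either $f_m(p_{f'})<0$ or $f_m=f'_m$.
\end{itemize}
With $\cA$ we associate, for $i\in[m]$ and $\emptyset\ne\sigma\subset[m]$, the sets
$$
D_i(\cA):=\{x:f_i(x)\le0\text{ for all }f\in\Phi\},\qquad A_i:=A\setminus D_i(\cA),\qquad A_\sigma:=\bigcap_{i\in\sigma}A_i .
$$
By (C1), the sets $D_i(\cA)$ cover $\conv A$. The other two conditions will provide room for further copies. Splittability {\it in $\cA$} refers to the sets $D_i(\cA)$.

An {\it embedding} of $\cA$ into a configuration $\cA'=(A',\Phi')$ is a chart $g$ with $gA\subset A'$ and $f\circ g^{-1}\in\Phi'$ for all $f\in\Phi$. If the identity is an embedding, we write $\cA\subset\cA'$. Embeddings can be composed, and they satisfy $gA_i\subset A'_i$ and $g^{-1}D_i(\cA')\subset D_i(\cA)$. In particular, if $X$ is $r$-splittable in $\cA'$, then $g^{-1}X$ is $r$-splittable in $\cA$.

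The proof of Theorem \ref{cover} rests on three lemmas, the first of which contains all the geometry.

\begin{lemma}\label{attach}
Let $\cA=(A,\Phi)$ and $\cB=(B,\Psi)$ be configurations, let $f\in\Phi$ and $k\in[m-1]$. There are a configuration $\cA'=(A',\Phi')\supset\cA$ and an embedding $g$ of $\cB$ into $\cA'$ with the following property. If $j\in\{k,m\}$ and $\emptyset\neq\sigma\subset[m]\setminus\{k,m\}$, if $a\in A$ satisfies $f_j(a)>0$, and if $b\in B_\sigma$, then the segment $[a,gb]$ meets $A'_{\sigma\cup\{j\}}$.
\end{lemma}

\begin{proof}
{\it Step 1: the position of the copy.} For $\delta>0$, consider the chart
$$
h:=(f_0-\delta,\ f_1+2\delta f_0-\delta^2,\ \ldots,\ f_{m-1}+2\delta f_0-\delta^2,\ f_m).
$$
We have $f_l(p_h)=h_l(p_f)=-\delta^2$ for $l\in[m-1]$, and $h_m=f_m$. Thus (C3) holds for $f$ and $h$. As $\delta\to0$, we have $h\to f$ and $p_h\to p_f$. The remaining inequalities in (C1)--(C3) are strict, and $\conv A$ is compact. Hence we can fix $\delta$ so small that $h\notin\Phi$, that $(A,\Phi\cup\{h\})$ is a configuration, and that $h_j(a)>0$ whenever $a\in A$ and $f_j(a)>0$.

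Let $z$ be the chart $(h_0,\ldots,h_{m-1},h_k+h_m)$. The assertion is not affected if we replace $A$ by $zA$ and each $f'\in\Phi\cup\{h\}$ by $f'\circ z^{-1}$. We may therefore assume that
$$
h(x)=(x_0,\ldots,x_{m-1},x_m-x_k),\qquad p_h=0 .
$$
Now (C2) and (C3) for $(A,\Phi\cup\{h\})$ yield the following.
\begin{itemize}
\item[(a)] The coordinate $x_m$ is negative on $\conv A$.
\item[(b)] The coordinates $x_1,\ldots,x_m$ are negative at $p_{f'}$, for all $f'\in\Phi$.
\item[(c)] For $f'\in\Phi$ and $i\in[m]$ we have $f'_i(0)<0$, unless $i=m$ and $f'_m(x)=x_m-x_k$.
\end{itemize}

{\it Step 2: the copy.} Put $n_0:=1$, $n_k:=5$, $n_m:=6$, and $n_i:=2$ for all other $i$. For $0<\eps<1$, define the chart
$$
g(y):=(\eps^{n_0}y_0,\ldots,\eps^{n_m}y_m)+\eps^4e_k .
$$
We write $\hat q:=q\circ g^{-1}$ for $q\in\Psi$ and call these charts {\it new}. Let
$$
\Phi':=\Phi\cup\{\hat q:q\in\Psi\},\qquad A':=A\cup gB\cup\{(1-\eps^3)gb+\eps^3a: a\in A,\ b\in B\}.
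$$
We shall show that $(A',\Phi')$ has the required properties for all sufficiently small $\eps$. All limits refer to $\eps\to0$. The form of a chart implies that
\begin{equation}\label{lim}
\eps^{n_i}\hat q_i(x)\to\alpha_i(q)\,x_i,\qquad i\in[m],
\end{equation}
uniformly on bounded sets. For $i=k$ we have, more precisely,
\begin{equation}\label{limk}
\eps^5\hat q_k(x)=\alpha_k(q)(x_k-\eps^4)+\beta\eps^4x_0+\gamma\eps^5,
\end{equation}
where $\beta,\gamma$ depend only on $q$. Every point of $\conv A'$ can be written as
\begin{equation}\label{mix}
x=(1-t)gb+ta,\qquad a\in\conv A,\quad b\in\conv B,\quad t\in[0,1],
\end{equation}
and then \eqref{lim} gives, uniformly in $a,b,t$,
\begin{equation}\label{value}
\hat q_i(x)=(1-t)q_i(b)+t\eps^{-n_i}\bigl(\alpha_i(q)a_i+o(1)\bigr).
\end{equation}

{\it Step 3: conditions {\rm(C2)} and {\rm(C3)}.} It is enough to check (C2) on $A\cup gB$. It holds by assumption for the charts of $\Phi$ on $A$ and for the new charts on $gB$. For $f'\in\Phi$ and $l\in[m-1]$, the function $f'_l+f'_m$ is negative at $0$ by (c), hence on $gB$ for small $\eps$. Since $n_l<6$, we have $\eps^6(\hat q_l+\hat q_m)(x)\to\alpha_m(q)x_m$, and this limit is negative on $A$ by (a).

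In (C3), only pairs consisting of some $f'\in\Phi$ and a new chart $\hat q$ have to be considered. Let $i\in[m]$. For small $\eps$, we get $\hat q_i(p_{f'})<0$ from (b) and \eqref{lim}. Further, $p_{\hat q}=gp_q\to0$, so that $f'_i(p_{\hat q})<0$ if $f'_i(0)<0$. In the exceptional case of (c), we have $f'_m(gp_q)=-\eps^4+O(\eps^5)<0$.

{\it Step 4: condition {\rm(C1)}.} Suppose that (C1) fails along a sequence $\eps\to0$. For each such $\eps$, there are a point $x$ as in \eqref{mix} and charts $F^1,\ldots,F^m\in\Phi'$ with
\begin{equation}\label{bad}
F^i_i(x)\ge0\qquad\text{for all }i\in[m].
\end{equation}
After passing to a subsequence, we have $(a,b,t)\to(a^*,b^*,t^*)$, and each $F^i$ is either a fixed element of $\Phi$ or is equal to $\hat q^{\,i}$ with a fixed $q^i\in\Psi$. Note that $x\to t^*a^*$.

Assume first that $t^*>0$. By (C1) for $(A,\Phi\cup\{h\})$, there is an $i$ with $f'_i(a^*)<0$ for all $f'\in\Phi\cup\{h\}$. If $F^i\in\Phi$, then $F^i_i(0)\le0$ by (c), and so $F^i_i(t^*a^*)<0$, contrary to \eqref{bad}. If $F^i$ is new, then \eqref{bad} and \eqref{lim} give $a^*_i\ge0$. This is impossible, since $a^*_i=h_i(a^*)<0$ if $i<m$, and $a^*_m<0$ by (a).

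Thus $t^*=0$ and $x\to0$. By (c), the charts $F^1,\ldots,F^{m-1}$ are new, and either $F^m_m$ is the function $x_m-x_k$, or $F^m$ is new as well. In the first case, $F^k_k(x)\ge0$ and \eqref{limk} imply $x_k\ge\eps^4(1-o(1))$, because $x_0\to0$. On the other hand, (a) gives $x_m\le\eps^6|b_m|$. Hence $x_m-x_k<0$ for small $\eps$, contrary to \eqref{bad}.

In the second case we use \eqref{value} with $i=m$. By (a), the last bracket in \eqref{value} is bounded above by a negative constant. Therefore $F^m_m(x)\ge0$ implies both $q^m_m(b^*)\ge0$ and $t=O(\eps^6)$. For $i<m$ it follows that $t\eps^{-n_i}\to0$, and then \eqref{value} and \eqref{bad} give $q^i_i(b^*)\ge0$. Thus $\cB$ violates (C1) at $b^*$, a contradiction.

{\it Step 5: the segments.} We now know that $\cA'$ is a configuration for small $\eps$, and $g$ is an embedding by construction. Let $j,\sigma,a,b$ be one of the finitely many choices in the statement, and consider the point $x:=(1-\eps^3)gb+\eps^3a\in A'$.

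For $i\in\sigma$, there is a $q\in\Psi$ with $q_i(b)>0$. Since $n_i=2$, \eqref{value} gives $\hat q_i(x)\to q_i(b)>0$. If $j=k$, then $a_k=h_k(a)>0$, and \eqref{value} gives $\hat q_k(x)\to\infty$ for every $q\in\Psi$. If $j=m$, then $f_m(gb)=h_m(gb)=O(\eps^4)$, and hence $f_m(x)=\eps^3f_m(a)+O(\eps^4)>0$. In both cases, $x\in A'_{\sigma\cup\{j\}}$ for small $\eps$.
\end{proof}

Next we say what it means to contain many points. Let $\cA=(A,\Phi)$ and $\cA'$ be configurations. A convex set $X$ is {\it $\cA$-dense in $\cA'$} if it meets $gA_i$ for every $i\in[m]$ and every embedding $g$ of $\cA$ into $\cA'$. In this case, for every embedding $g'$ of a configuration $\cB$ into $\cA'$, the set $g'^{-1}X$ is $\cA$-dense in $\cB$.

\begin{lemma}\label{generate}
For each configuration $\cA$, there is a configuration $\cA^+=(A^+,\Phi^+)$ such that every convex set which is $\cA$-dense in $\cA^+$ meets $A^+_\sigma$ for all $\sigma\subset[m]$ with $|\sigma|=m-1$.
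\end{lemma}

\begin{proof}
Let $\cA=(A,\Phi)$. We prove the corresponding statement for $|\sigma|=l$ by induction on $l\in[m-1]$. For $l=1$ we take $\cA$ itself. Let $\cB=(B,\Psi)$ be suitable for some $l\le m-2$. Starting from $\cA$, we apply Lemma \ref{attach} successively, once for each pair $(f,k)\in\Phi\times[m-1]$, and each time we attach a copy of $\cB$. Let $\cA'\supset\cA$ be the resulting configuration, and let $g_{f,k}$ be the corresponding embeddings of $\cB$.

Let $X$ be $\cA$-dense in $\cA'$, and let $\tau\subset[m]$ have $l+1\le m-1$ elements. If $m\in\tau$, we put $j:=m$ and choose $k\in[m-1]\setminus\tau$. Otherwise, we choose $j=k\in\tau$. In both cases, $\sigma:=\tau\setminus\{j\}$ contains neither $k$ nor $m$. There is a point $a\in X\cap A_j$, and thus an $f\in\Phi$ with $f_j(a)>0$. The set $g_{f,k}^{-1}X$ is $\cA$-dense in $\cB$ and hence contains a point $b\in B_\sigma$. The segment $[a,g_{f,k}b]$ lies in $X$ and meets $A'_\tau$.
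\end{proof}

\begin{lemma}\label{ramsey}
For each integer $r\ge0$ and each configuration $\cA$, there is a configuration in which no $r$-splittable set is $\cA$-dense.
\end{lemma}

\begin{proof}
For $r=0$ we take $\cA$ itself, since a subset of $D_i(\cA)$ misses $A_i$. Assume that the assertion holds for $r$ and all configurations. Put $\cA^0:=\cA^+$. For $l=1,\ldots,m-1$, choose a configuration $\cA^l=(A^l,\Phi^l)$ in which no $r$-splittable set is $\cA^{l-1}$-dense. We claim that $\cA^{m-1}$ is suitable for $r+1$.

Let $X=X_1\cup\ldots\cup X_{m-1}$ be convex, where each $X_l$ is $r$-splittable in $\cA^{m-1}$. We define embeddings $g_l$ of $\cA^l$ into $\cA^{m-1}$ by downward recursion, starting with the identity $g_{m-1}$. If $g_l$ is given and $l\ge1$, then $g_l^{-1}X_l$ is $r$-splittable in $\cA^l$ and therefore not $\cA^{l-1}$-dense. So there are an embedding $g$ of $\cA^{l-1}$ into $\cA^l$ and an index $i_l$ such that, with $g_{l-1}:=g_l\circ g$,
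$$
X_l\cap g_{l-1}A^{l-1}_{i_l}=\emptyset .
$$
By construction, $g_0A^+_i\subset g_{l-1}A^{l-1}_i$ for all $i$ and $l$. Hence $X_l$ misses $g_0A^+_{i_l}$. Choose $\sigma\supset\{i_1,\ldots,i_{m-1}\}$ with $|\sigma|=m-1$. Then $g_0^{-1}X$ misses $A^+_\sigma$. By Lemma \ref{generate}, this set is not $\cA$-dense in $\cA^+$, and so $X$ is not $\cA$-dense in $\cA^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
First let $d=m+1$. Let $\Phi$ consist of the identity, and let $A$ consist of the points $3e_i-2(e_1+\ldots+e_m)$, $i\in[m]$. Then (C2) holds and implies (C1), and (C3) is void. So $\cA=(A,\Phi)$ is a configuration, and all sets $A_i$ are non-empty. Let $\cA'=(A',\Phi')$ be given by Lemma \ref{ramsey}, and put $P:=\conv A'$ and $D_i:=D_i(\cA')$. The sets $D_i$ cover $P$ by (C1). Since $P$ contains $A'$, it is $\cA$-dense in $\cA'$, and thus it is not $r$-splittable.

For large $s$, the linear parts of all functions $f_i$, with $f\in\Phi'$ and $i\in[m]$, are negative at the vector $-(e_1+\ldots+e_{m-1}+se_m)$. Hence the sets $D_i$ are non-empty, and the cone $C$ on which all these linear parts are non-positive has interior points.

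For $d>m+1$, we take $P\times\{0\}$, $D_i\times\R^{d-m-1}$ and $C\times\R^{d-m-1}$.
\end{proof}

\section{Valuations without additive extensions}

We can now prove our main results. A function $\varphi$ on $\K$ is homogeneous of degree $\alpha$ if $\varphi(\lambda M)=\lambda^\alpha\varphi(M)$ for all $\lambda>0$ and $M\in\K$.

\begin{theorem}\label{main}
Let $d\ge4$ and $\alpha\in\R$. There are a translation invariant valuation $\varphi:\K\to[0,\infty)$, which is homogeneous of degree $\alpha$ and vanishes on $\cP$, and bodies $K_1,K_2,K_3\in\K$ with convex union, such that
$$
\varphi(K_1\cup K_2\cup K_3)=1\qquad\text{and}\qquad\varphi(K_\sigma)=0\quad\text{for }\emptyset\ne\sigma\subset[3].
$$
In particular, $\varphi$ has no extension to a valuation on $\cR$. For $\alpha=0$, it takes only the values $0$ and $1$.
\end{theorem}

\begin{theorem}\label{hier}
Let $m\ge3$ and $d\ge m+1$. There is a valuation $\varphi:\K\to\{0,1\}$, increasing with respect to inclusion, which is $(m-1)$-additive but not $m$-additive.
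\end{theorem}

No counterexample can be both monotone and translation invariant, since such valuations are continuous \cite{McM77}, so that Groemer's theorem applies.

For the proofs, we fix $m\ge3$ and $d\ge m+1$. By Volland's theorem, a single cover of a polytope by polytopes never violates \eqref{IE}. We therefore gather the covers of Theorem \ref{cover}, for all $r$, in one convex body. Let
$$
\gamma(t):=\frac{(1,t,\ldots,t^{d-1})}{\|(1,t,\ldots,t^{d-1})\|},\qquad u_r:=\gamma(1/r),\quad r\in\N .
$$
The unit vectors $u_r$ are distinct and converge to a point different from all of them. So we can choose numbers $0<\theta_r\le2^{-r}$ such that the caps
$$
O_r:=\{x\in B^d:\langle x,u_r\rangle>1-3\theta_r\}
$$
are pairwise disjoint. We define points $o_r$ and closed convex cones $C_r$ by
$$
o_r:=(1-\theta_r)u_r,\qquad C_r:=\{v\in\R^d:\langle v,u_r\rangle\le-\theta_r\|v\|\}.
$$
For $x\in B^d\setminus O_r$, we have $\langle x-o_r,u_r\rangle\le-2\theta_r\le-\theta_r\|x-o_r\|$. Thus $B^d\setminus O_r\subset o_r+C_r$.

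Let $P^r,D^r_1,\ldots,D^r_m$ and $C$ be given by Theorem \ref{cover} for the number $r$. We are free to apply an affine bijection to these sets. After a rotation, $-u_r$ is an interior point of $C$. After stretching $u_r^\perp$ by a large factor, we have $C\supset C_r$. The sets $D^r_i$ have a common point, since each contains a translate of $C$. After a positive homothety, this point is $o_r$, and $P^r\subset o_r+\theta_rB^d$. Altogether, we have
\begin{equation}\label{position}
P^r\cup\{o_r\}\subset O_r,\qquad D^r_i+C_r\subset D^r_i,\qquad B^d\setminus O_r\subset o_r+C_r\subset D^r_i,
\end{equation}
for all $r\in\N$ and $i\in[m]$. Now we put
$$
K:={\rm cl}\,\conv\bigcup_{r\in\N}\bigl(P^r\cup\{o_r\}\bigr),\qquad K_i:=K\cap\bigcap_{r\in\N}D^r_i .
$$

\begin{lemma}\label{body}
The sets $K_i$ are convex bodies in $B^d$ which contain all points $o_r$, and $K=K_1\cup\ldots\cup K_m$.
\end{lemma}

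\begin{proof}
The first assertion follows from \eqref{position}, since the caps are disjoint. For each $r$, the closed convex set $\conv(P^r\cup\{o_r\})+C_r$ contains $P^r$, $o_r$ and $B^d\setminus O_r$, and hence it contains $K$. It is covered by $D^r_1,\ldots,D^r_m$, because $[x,o_r]+C_r\subset D^r_i$ for $x\in P^r\cap D^r_i$. Given $x\in K$, choose $r$ such that $x\notin O_s$ for all $s\ne r$, and choose $i$ with $x\in D^r_i$. Then $x\in K_i$ by \eqref{position}.
\end{proof}

We fix a free ultrafilter on $\N$ and say that a statement holds {\it for most $r$} if the set of those $r$ for which it holds belongs to the ultrafilter. We consider sequences $X=(X_r)_{r\in\N}$ of convex, possibly empty, subsets of $\R^d$. Unions and intersections of sequences are taken termwise. The next lemma adapts the usual proof of the prime filter theorem for distributive lattices. For abstract semilattices, it is known that primality conditions of bounded length do not suffice \cite{Ke}; Theorem \ref{cover} allows us to produce this phenomenon with convex sets.

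\begin{lemma}\label{filter}
There is a function $\omega$ on the sequences of convex sets, with values in $\{0,1\}$, which has the following properties.
\begin{itemize}
\item[\rm(a)] If $X_r\subset Y_r$ for most $r$, then $\omega(X)\le\omega(Y)$.
\item[\rm(b)] $\omega((P^r)_r)=1$, and $\omega((D^r_i)_r)=0$ for $i\in[m]$.
\item[\rm(c)] If $Y^1,\ldots,Y^{m-1}$ and their union $Y$ are sequences of convex sets, then
$$
\omega(Y)=\sum_{\emptyset\ne\sigma\subset[m-1]}(-1)^{|\sigma|-1}\,\omega\Bigl(\bigcap_{l\in\sigma}Y^l\Bigr).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Call $X$ {\it small} if there is an $n$ such that, for most $r$, the set $X_r$ is $n$-splittable with respect to $D^r_1,\ldots,D^r_m$. Otherwise call $X$ {\it large}. The sequence $(P^r)_r$ is large, and the sequences $(D^r_i)_r$ are small. By Zorn's lemma, there is a maximal family $\cF$ of large sequences which contains $(P^r)_r$ and is closed under finite intersections. Let $\omega$ be its indicator function. Then (b) holds.

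If $X\cap Y$ is large for all $X\in\cF$, then $Y$ is large, and $Y$ and all these intersections can be added to $\cF$. So maximality shows that
$$
Y\in\cF\iff X\cap Y\text{ is large for all }X\in\cF .
$$
This implies (a), and therefore also $\omega(X\cap Y)=\omega(X)\omega(Y)$.

In the situation of (c), suppose that $Y\in\cF$ but $Y^l\notin\cF$ for all $l$. Choose $X^l\in\cF$ such that $X^l\cap Y^l$ is small, and put $X:=Y\cap X^1\cap\ldots\cap X^{m-1}\in\cF$. There is an $n$ such that, for most $r$, all sets $X_r\cap Y^l_r$ are $n$-splittable. Their union $X_r$ is then $(n+1)$-splittable, although $X$ is large. This contradiction and (a) show that
$$
\omega(Y)=1-\prod_{l=1}^{m-1}\bigl(1-\omega(Y^l)\bigr).
$$
Expanding the product, we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hier}]
Let $\varphi(M)$ be the value of $\omega$ at the constant sequence $(M,M,\ldots)$. By Lemma \ref{filter}, this is consistent with $\varphi(\emptyset)=0$, and $\varphi$ is increasing and $(m-1)$-additive. In particular, it is a valuation. Since $P^r\subset K$ for all $r$, we have $\varphi(K)=1$. For $i\in\sigma$, we have $K_\sigma\subset D^r_i$ for all $r$, and so $\varphi(K_\sigma)=0$. In view of Lemma \ref{body}, formula \eqref{IE} fails.
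\end{proof}

To obtain translation invariance, we pass to a valuation which depends only on the support function near the directions $u_r$, and we use the values $h(M,u_r)$ to single out at most one homothetic copy of each body $M$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=3$ and put $\psi(M):=\omega((M+C_r)_r)$ for $M\in\K$. If $M,M'\in\K$ have convex union, then
\begin{equation}\label{sums}
(M\cup M')+C_r=(M+C_r)\cup(M'+C_r),\qquad (M\cap M')+C_r=(M+C_r)\cap(M'+C_r).
\end{equation}
For the second equality, observe that if $x-C_r$ contains $y\in M$ and $y'\in M'$, then it contains the segment $[y,y']$, which meets $M\cap M'$. By \eqref{sums} and Lemma \ref{filter}(c), $\psi$ is a valuation. We have $P^r\subset K+C_r$, and $K_\sigma+C_r\subset D^r_i$ for $i\in\sigma$. Hence
\begin{equation}\label{psivalues}
\psi(K)=1,\qquad\psi(K_\sigma)=0\quad\text{for }\emptyset\ne\sigma\subset[3].
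\end{equation}

A real sequence $(s_r)$ is called {\it negligible} if there is a constant $c$ with $|s_r|\le c\,\theta_r$ for most $r$. These sequences form a vector space. We call $M\in\K$ {\it tight} if $(h(M,u_r)-1)_r$ is negligible. Put $\psi_0(M):=\psi(M)$ if $M$ is tight, and $\psi_0(M):=0$ otherwise.

We claim that $\psi_0$ is a valuation. Let $M\cup M'$ be convex. The support functions of $M\cup M'$ and $M\cap M'$ are then the maximum and the minimum of those of $M$ and $M'$. We may assume that $h(M',u_r)\le h(M,u_r)$ for most $r$. Thus $M\cup M'$ is tight if and only if $M$ is, and $M\cap M'$ is tight if and only if $M'$ is. If $M$ and $M'$ are both tight, or if neither is, the valuation identity follows. In the remaining case, the difference of their support values is not negligible, and hence
$$
h(M,u_r)-h(M',u_r)>\theta_r\diam(M\cup M')\qquad\text{for most }r .
$$
For such an $r$, choose $y\in M$ with $\langle y,u_r\rangle=h(M,u_r)$. Each $x\in M'$ satisfies $\langle x-y,u_r\rangle\le-\theta_r\|x-y\|$, that is, $x\in y+C_r$. So $M'+C_r\subset M+C_r$ for most $r$. By \eqref{sums} and Lemma \ref{filter}(a), we get $\psi(M\cup M')=\psi(M)$ and $\psi(M\cap M')=\psi(M')$. The same two equalities then hold for $\psi_0$, which proves the claim.

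Next, let $\ell$ be a non-zero affine function on $\R^d$. We show that $(\ell(u_r))_r$ is not negligible. The real analytic function $\ell\circ\gamma$ does not vanish identically. Indeed, an identity
$$
\langle x,(1,t,\ldots,t^{d-1})\rangle=c\,(1+t^2+\ldots+t^{2d-2})^{1/2}
$$
forces $c=0$, and then $x=0$, because the polynomial under the root divides $t^{2d}-1$ and thus has simple complex zeros. It follows that $|\ell(u_r)|\ge r^{-N}$ for some $N$ and all large $r$, whereas $\theta_r\le2^{-r}$.

For $\lambda>0$ and $x\in\R^d$, the body $\lambda^{-1}(M-x)$ is tight if and only if the sequence $h(M,u_r)-\langle x,u_r\rangle-\lambda$ is negligible. By the preceding paragraph, this happens for at most one pair $(\lambda,x)$. If $M$ is a polytope, it happens for none, since $M$ has a vertex $v$ with $h(M,u_r)=\langle v,u_r\rangle$ for most $r$. We can therefore define
$$
\varphi(M):=\sum_{\lambda>0,\ x\in\R^d}\lambda^\alpha\,\psi_0\bigl(\lambda^{-1}(M-x)\bigr),\qquad M\in\K,
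$$
where at most one summand is non-zero. Each summand is a valuation, and so is $\varphi$. Clearly, $\varphi$ is translation invariant and homogeneous of degree $\alpha$, it vanishes on $\cP$, and its values lie in $\{0,1\}$ if $\alpha=0$. By Lemma \ref{body}, the support functions of $K$ and $K_\sigma$ at $u_r$ lie between $1-\theta_r$ and $1$. Thus these bodies are tight, $\varphi$ agrees with $\psi$ on them, and \eqref{psivalues} completes the proof.
\end{proof}

We return to the two extension steps discussed in Section 1.

\begin{koro}\label{coro}
For $d\ge4$, every translation invariant valuation $\mu:\cP\to\R$ is the restriction of a translation invariant valuation on $\K$ which has no extension to a valuation on $\cR$.
\end{koro}

\begin{proof}
Let $U=(v_1,\ldots,v_k)$, $0\le k\le d$, be an orthonormal sequence. For $M\in\K$, take the support set of $M$ in direction $v_1$, then the support set of the latter in direction $v_2$, and so on. Let $V_U(M)$ be the $(d-k)$-dimensional volume of the result. Composition with a support set map preserves the valuation property, so $V_U$ is a translation invariant valuation on $\K$.

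By McMullen's separation theorem \cite[Theorem 3]{McM89}, if integers $c_j$ and polytopes $P_j$ satisfy $\sum_jc_jV_U(P_j)=0$ for all $U$, then $\sum_jc_j\mu(P_j)=0$. Hence there is a ${\mathbb Q}$-linear map $L$ from the space of all real families indexed by the sequences $U$ to $\R$ such that $\mu(P)=L((V_U(P))_U)$ for $P\in\cP$. The same formula defines a translation invariant valuation $\tilde\mu$ on $\K$. With $\varphi$ from Theorem \ref{main}, both $\tilde\mu$ and $\tilde\mu+\varphi$ extend $\mu$, and at most one of them is $3$-additive.
\end{proof}

\section{Valuations with additive extensions}

In the plane, the cyclic order of the boundary allows us to split a convex body along infinitely many arcs at once. This rules out examples of the preceding kind.

\begin{theorem}\label{plane}
For $d\le2$, every valuation on $\K$ with values in an abelian group is $m$-additive for all $m$, and hence extends to a valuation on $\cR$.
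\end{theorem}

\begin{proof}
A valuation $\varphi$ on a line $L\subset\R^2$ gives the planar valuation $\varphi(\cdot\cap L)$, so we may assume $d=2$. We use induction on $m$, for all valuations simultaneously. Let $m\ge3$, and let $K_1,\ldots,K_m\in\K$ have convex union $K$. Then
$$
\Delta(X):=\varphi(X)+\sum_{\emptyset\ne\sigma\subset[m]}(-1)^{|\sigma|}\varphi(X\cap K_\sigma),\qquad X\in\K,
$$
is a valuation, and we have to show that $\Delta(K)=0$. Call $X\in\K$ {\it null} if $\Delta$ vanishes on all convex bodies contained in $X$. A convex union of two null bodies is null. Each $K_i$ is null, since for $X\subset K_i$ the terms of $\Delta(X)$ cancel in pairs. By the induction hypothesis, applied to $\Delta$, every convex body which is covered by $m-1$ of the sets $K_i$ is null. We prove that $K$ is null.

If $\dim K\le1$, we cut $K$ at the endpoints of the $K_i$. If $C:=K_1\cap\ldots\cap K_m$ is empty, we cut $K$ by finitely many lines into pieces so small that each misses some $K_i$. In both cases $K$ is null. Otherwise, we cut $K$ by a line through a point of $C$ and treat the two parts separately, each with the induced cover. We may thus assume that $\dim K=2$ and that there is a point $o\in C\cap\partial K$.

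If $J\subset\partial K$ is a closed arc which does not have $o$ as an inner point, then $\conv(J\cup\{o\})$ is the union of the segments $[o,x]$, $x\in J$. It follows that
\begin{equation}\label{arc}
\conv(J\cup C)=\bigcup_{x\in J}\conv(\{x\}\cup C).
\end{equation}

The set $\partial K\setminus C$ consists of at most countably many open arcs with endpoints in $C$. Let $I$ be one of them, and let $x\in I$. Moving from $x$ in a given direction, let $y$ be the first point such that the arc from $x$ to $y$ meets every $K_i$. This point lies in the closure of $I$, and $y\ne x$. Some $K_k$ is first met at $y$, so the closed sets $K_i$, $i\ne k$, cover this arc. If $y\in I$, we continue from $y$ in the same way. If the process does not stop, the points obtained converge to a point of every $K_i$, hence to the end of $I$. Doing this in both directions, we cover $I$ by consecutive closed arcs $J_n$, where $n$ runs through an interval of integers. We call these arcs, for all $I$, {\it cells}. Each cell meets every $K_i$ and is covered by $m-1$ of them.

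For a set $\cS$ of cells, put $K(\cS):=\conv(C\cup\bigcup\cS)$. This is a convex body. In fact, the lengths of any sequence of distinct cells tend to zero, so their accumulation points lie in $C$, and $C\cup\bigcup\cS$ is compact.

In each arc $I$, we group the cells into {\it blocks} $J_{2n}\cup J_{2n+1}$ (a first or last block may have only one cell). Let $\cS_0$ and $\cS_1$ consist of all cells in blocks with $n$ even and $n$ odd, respectively. Every point of $K$ lies on a segment from $o$ to $\partial K$, so $K=K(\cS_0)\cup K(\cS_1)$. It remains to show that $K(\cS_e)$ is null for $e\in\{0,1\}$.

Let $a,a'\notin C$ lie in different blocks of $\cS_e$. We claim that $[a,a']$ meets $C$. Let $\Gamma$ be the arc from $a$ to $a'$ which avoids $o$. Any segment from $o$ to a point of $\conv\Gamma$ meets the chord $[a,a']$, so it suffices to find a point of $C$ in $\conv\Gamma$. If $\Gamma$ itself misses $C$, then it lies in one arc $I$ and contains a full block of the other parity, that is, two cells with a common endpoint $x$. For each $i$, join a point of $K_i$ in the first cell to a point of $K_i$ in the second. This chord meets $[o,x]$ in a point $w_i\in K_i\cap\conv\Gamma$. Since $[o,w_i]\subset K_i$, the point $w_i$ nearest to $o$ belongs to $C$. This proves the claim.

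We deduce that
\begin{equation}\label{union}
K(\cS)=C\cup\bigcup_{J\in\cS}\ \bigcup_{x\in J}\conv(\{x\}\cup C)\qquad\text{for all }\cS\subset\cS_e .
\end{equation}
To see this, write a given $z\in K(\cS)$ as a convex combination of one point of $C$ and as few points of $\bigcup\cS$ as possible. None of the latter lies in $C$. If two of them, $a$ and $a'$, were in different blocks, we could transfer weight from $a$ and $a'$ to a point of $[a,a']\cap C$ until one of the two weights is zero, contrary to minimality. So all these points lie in one block. The cells of $\cS$ in this block form an arc, and \eqref{arc} shows that $z$ belongs to the right-hand side of \eqref{union}. The reverse inclusion is trivial.

Finally, partition $\cS_e$ into sets $\cT_1,\ldots,\cT_m$ such that the cells in $\cT_k$ are covered by the bodies $K_i$, $i\ne k$. By \eqref{union}, these bodies also cover $K(\cT_k)$, which is therefore null. Again by \eqref{union},
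$$
K(\cT_1\cup\ldots\cup\cT_k)=K(\cT_1\cup\ldots\cup\cT_{k-1})\cup K(\cT_k).
$$
Induction on $k$ now shows that $K(\cS_e)$ is null.
\end{proof}

Besides the case $d=3$, two questions remain. Our examples depend on the axiom of choice, and we do not know whether a Borel measurable valuation can violate \eqref{IE}. Nor do we know whether this is possible for a valuation which is invariant under all rigid motions.

\end{document}
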